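\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}

\title{Shortening Array Codes with a Check Digit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short cycles can be removed from an array code by keeping only those
block-columns whose labels avoid certain linear congruences.
Milenkovic, Kashyap and Leyba gave a Behrend-type lower bound on the
number of labels that can be kept when each congruence makes one label
a weighted average of others. We give a simpler proof of their bound,
with the same constants. Each label is a string of small digits, headed
by a check digit equal to the sum of their squares. Every string is
used, so there is no sphere to select and no pigeonhole argument, and
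the parameters are verified by a one-line inequality. The labels are
given by a formula, and a small adjustment improves the leading
constant of the bound.
\end{abstract}

\section{Introduction}

Array codes \cite{Fan} are low-density parity-check codes assembled from
circulant permutation matrices. The cycles in their Tanner graphs
correspond to solutions of linear congruences in the block-column
labels \cite{Fan,Fos}. Milenkovic, Kashyap and Leyba \cite{MKL} used
this correspondence to raise the girth by shortening. Their main
estimate \cite[Theorem~12]{MKL} shows that, when the congruences express
weighted averages, $q^{1-o(1)}$ of the $q$ block-columns can be kept.
That estimate is the subject of this paper.

Salem and Spencer \cite{SS} built progression-free sets from integers
whose digits are too small to produce carries. Behrend \cite{Beh} sorted
the digit vectors by Euclidean norm and kept the most populous sphere.
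His method extends to weighted averages \cite{Ruz}, and it is the method
of \cite{MKL}. The shortest accounts that we know, such as those in
\cite{GS,Das}, all choose the sphere by the pigeonhole principle, as does
the recent general framework of \cite{HS}. A good radius can also be
located by estimating the number of representations as a sum of squares
(see \cite{EP}), but this takes more work. For the single equation
$x+y=2z$, longer arguments give stronger bounds \cite{Elk,GW,EHPS,ER},
which we do not attempt to match.

The work closest to ours is that of Moser \cite{Mos}. He avoided the
pigeonhole principle for $x+y=2z$ by cutting a binary expansion into
blocks of increasing length and recording a sum of squares inside the
number itself. The resulting bound is weaker than Behrend's, and Elkin
\cite{Elk} described it as the best then known without that principle.
Bosznay's sequence \cite{Bos}, used for code design in \cite{MKL},
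similarly encodes the points of a parabola as integers.

We take carry-free addition from Salem and Spencer, the squared norm
from Behrend, and the idea of recording it from Moser. Our contribution
is the observation that, with digits of equal range and the squared norm
in the leading position, nothing is lost against the sphere, and the
argument becomes shorter in two places. First, the selection of a sphere
and the estimate of its size disappear, since the labels are indexed by
a whole cube. Second, the leading position saves one carry guard, and
this saving pays for rounding the number of digits up to an integer.
The constants of \cite{MKL} then follow by substitution.

Section~II recalls the array code construction. Section~III states the
bound and its consequence for girth. Section~IV describes the labels and
compares them with Behrend's, and Section~V concludes. The proof of the
bound is in the Appendix, and relies on no outside result.

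\section{Array Codes}

Let $q$ be an odd prime and $P$ the $q\times q$ cyclic shift matrix. We
write $[a,b]$ for the set of integers from $a$ to $b$, and use the
following terms from \cite{MKL}.
\begin{itemize}
\item The \emph{array code} with \emph{modulus} $q$ and distinct
\emph{block-row labels} $a_0,\ldots,a_{r-1}\in[0,q-1]$ has the
parity-check matrix whose $(i,j)$ block is $P^{a_ij}$, for
$i\in[0,r-1]$ and $j\in[0,q-1]$.
\item A \emph{shortened} array code keeps only the block-columns whose
\emph{labels} $j$ lie in a set $S$. Its length is $q|S|$ and its rate is
at least $1-r/|S|$.
\end{itemize}

By \cite{Fan} (see also \cite[Theorem~2.1]{Fos}), such a code has no
four-cycles, and it has a six-cycle exactly when
\begin{equation}\label{six}
j_1(a-a'')+j_2(a'-a)+j_3(a''-a')\equiv0\pmod q
\end{equation}
for some distinct block-row labels $a,a',a''$ and some distinct
$j_1,j_2,j_3\in S$. Ordering the rows so that $a<a'<a''$ shows that
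\eqref{six} makes $j_1$ a weighted average of $j_2$ and $j_3$, with total
weight $a''-a$.

\section{Avoiding Solutions to Cycle-Governing Equations}

More generally, let $\Omega$ be a system of equations
\begin{equation}\label{Omega}
\sum_{j=1}^m c_{i,j}\,u_j=b_i\,v,\qquad i=1,\ldots,\ell,
\end{equation}
where the $c_{i,j}$ are non-negative integers, at least two of them are
nonzero for each $i$, and $b_i=\sum_j c_{i,j}$. A solution is
\emph{proper} if its entries are distinct. Let $s(q;\Omega)$ be the
largest size of a subset of $[0,q-1]$ in which no equation of $\Omega$
has a proper solution modulo $q$. Here $q$ need not be prime, and
logarithms are natural.

\begin{theorem}[{\cite[Theorem~12]{MKL}}]\label{main}
Let $D=\max_i b_i$. For $q>D^2$,
\[
s(q;\Omega)\ \ge\ \gamma_1\,q\,
e^{-\gamma_2\sqrt{\log q}-\frac12\log\log q}\,(1+o(1)),
\]
where $\gamma_1=D^2\sqrt{\frac12\log D}$, $\gamma_2=2\sqrt{2\log D}$,
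and $o(1)\to0$ as $q\to\infty$.
\end{theorem}

The proof is deferred to the Appendix. It produces one set, depending
only on $q$ and $D$, that serves for all such systems. This set excludes
every solution in which the variables with nonzero coefficients are not
all equal. A remark after the proof shows that $\gamma_1$ may be
replaced by $D\gamma_1$.

\begin{corollary}\label{girth}
Fix $D\ge2$. An array code with modulus $q>D^2$ and block-row labels in
$[0,D]$ can be shortened to girth at least eight while keeping at least
as many block-columns as the bound in Theorem~\ref{main}.
\end{corollary}

\begin{IEEEproof}
Let $\Omega$ consist of the equations $cu_1+c'u_2=(c+c')v$ with
$c,c'\ge1$ and $c+c'\le D$. These include every instance of \eqref{six}.
\end{IEEEproof}

\section{Construction Methods}

Given positive integers $k$ and $n$, put $B=Dn$. To each vector
$x=(x_0,\ldots,x_{k-1})\in[0,n-1]^k$ assign the label
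\begin{equation}\label{label}
f(x)=x_0+x_1B+\cdots+x_{k-1}B^{k-1}+\|x\|^2B^k,
\end{equation}
where $\|x\|^2=\sum_i x_i^2$. We call $\|x\|^2$ the \emph{check digit}.
It may exceed $B$, which is harmless because no digit lies above it.
Lemma~\ref{lem} in the Appendix shows that all $n^k$ labels may be kept
whenever
\begin{equation}\label{fit}
k\,D^{k+1}n^{k+2}\le q .
\end{equation}
Any one label is computed with $O(k)$ arithmetic operations, without
reference to the others.

For comparison, Behrend's argument with $k+2$ digits in the same base
guarantees $n^k/(k+2)$ labels for the modulus $(Dn)^{k+2}$. The ratio of
modulus to number of labels is then $(k+2)D^{k+2}n^2$, whereas
\eqref{fit} gives $kD^{k+1}n^2$. This factor of $D$ is the saving
mentioned in the Introduction.

The order in which the parameters are chosen also matters. In
\cite{MKL} the digit range is chosen first and the number of digits is
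rounded down, but the final estimate does not account for that rounding.
Losing a digit costs an unbounded factor, so that step needs a small
repair. We choose $k$ first and round $n$, which costs only $1+o(1)$.

As an example, $D=2$, $k=2$ and $n=3$ give the labels
\[
0,\ 37,\ 42,\ 79,\ 146,\ 156,\ 188,\ 193,\ 302,
\]
which avoid $x+y=2z$ modulo any $q\ge1296$. Like Theorem~\ref{main}
itself, the construction is meant for large $q$. At moduli of this size
the greedy method of \cite{MKL} gives more labels.

\section{Conclusion}

Recording the squared norm of a digit vector, instead of fixing it,
reduces the Behrend-type bound for shortened array codes to a comparison
of digits, the expansion of a square, and one inequality between the
parameters. The resulting labels are explicit, and the bound is obtained
with its original constants.

\section*{Appendix}

We first verify the construction, and then choose its parameters.

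\begin{lemma}\label{lem}
If \eqref{fit} holds, then the labels \eqref{label} are $n^k$ distinct
elements of $[0,q-1]$. If moreover $c_1,\ldots,c_m$ are non-negative
integers with sum $b\in[1,D]$, and $x^{(j)},y\in[0,n-1]^k$ satisfy
\begin{equation}\label{cong}
\sum_j c_j f(x^{(j)})\equiv b f(y)\pmod q,
\end{equation}
then $x^{(j)}=y$ whenever $c_j>0$. In particular, $s(q;\Omega)\ge n^k$.
\end{lemma}

\begin{IEEEproof}
The lowest $k$ base-$B$ digits of $f(x)$ are the entries of $x$. So $f$
is injective, and
\[
0\le f(x)<(\|x\|^2+1)B^k\le kn^2B^k\le q/D .
\]
Both sides of \eqref{cong} therefore lie in $[0,q-1]$, and are equal.
The entries of $\sum_j c_jx^{(j)}$ and of $by$ are less than $Dn=B$, so
no carries occur. Comparing the lowest $k$ digits, and then what
remains, gives
\[
\sum_j c_jx^{(j)}=by,\qquad \sum_j c_j\|x^{(j)}\|^2=b\|y\|^2 .
\]
Expanding the square, we obtain
\[
\sum_j c_j\|x^{(j)}-y\|^2=b\|y\|^2-2b\|y\|^2+b\|y\|^2=0 ,
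\]
so every term on the left vanishes.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{main}]
Write $q=D^{(t+2)^2/2}$ with $t>0$, so that
$t+2=\sqrt{2\log q/\log D}$. The main term of the required bound is
\[
T=\frac{q\,D^{2-2(t+2)}}{t+2}=\frac{D^{t^2/2}}{t+2}.
\]
Take $k=\lceil t\rceil$ and $n=\lfloor T^{1/k}\rfloor$. Then
$k+1\le t+2$, $n^k\le T$ and $n^2\le D^{t^2/k}\le D^t$. Hence
\[
k\,D^{k+1}\cdot n^k\cdot n^2\ \le\ (t+2)D^{t+2}\cdot T\cdot D^t\ =\ q,
\]
which is \eqref{fit}. By Lemma~\ref{lem} and Bernoulli's inequality,
\[
s(q;\Omega)\ \ge\ n^k\ \ge\ T\,(1-kT^{-1/k}).
\]
(If $n=0$, the right side is negative and there is nothing to prove.)
Finally, $T^{1/k}=D^{t/2+O(1)}$, so $kT^{-1/k}\to0$ as $q\to\infty$.
\end{IEEEproof}

\emph{Remark:} To gain a further factor of $D$, keep the same $k$, put
$\lambda=D^{(k-1)/(k+2)}$, and take $n=\lfloor(\lambda T)^{1/k}\rfloor$.
Since $k+t^2/k=2t+(k-t)^2/k\le2t+1/k$, we have
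\begin{align*}
kD^{k+1}n^{k+2}&\le kT\cdot D^{k+1}\cdot D^{1-1/k}\cdot D^{t^2/k}\\
&\le D^{t^2/2+2t+2}=q .
\end{align*}
As before, $n^k=(1+o(1))\lambda T$, and $\lambda\to D$. Thus
$s(q;\Omega)\ge(1+o(1))DT$. In particular, Theorem~\ref{main} holds
without the factor $1+o(1)$ for all sufficiently large $q$.

\begin{thebibliography}{99}

\bibitem{Beh} F.~A. Behrend, ``On sets of integers which contain no three
terms in arithmetical progression,'' \emph{Proc. Nat. Acad. Sci. USA},
vol.~32, pp.~331--332, 1946.

\bibitem{Bos} \'A.~P. Bosznay, ``On the lower estimation of non-averaging
sets,'' \emph{Acta Math. Hungar.}, vol.~53, pp.~155--157, 1989.

\bibitem{Das} S.~Das, ``Exponents in the local properties problem for
difference sets have a gap at 2,'' arXiv:2501.11148, Appendix~A.

\bibitem{Elk} M.~Elkin, ``An improved construction of progression-free
sets,'' arXiv:0801.4310.

\bibitem{EHPS} C.~Elsholtz, Z.~Hunter, L.~Proske, and L.~Sauermann,
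``Improving Behrend's construction: Sets without arithmetic progressions
in integers and over finite fields,'' arXiv:2406.12290.

\bibitem{EP} C.~Elsholtz and P.~P. Pach, ``Caps and progression-free sets
in $\Z_m^n$,'' arXiv:1903.08266.

\bibitem{ER} C.~Elsholtz and A.~Roth, ``A tower of reducible sets and new
lower bounds for three-term progression-free sets in $\mathbb{F}_p^n$ and
in the integers,'' arXiv:2611.40206.

\bibitem{Fan} J.~L. Fan, ``Array codes as low-density parity-check
codes,'' in \emph{Proc. 2nd Int. Symp. Turbo Codes and Related Topics},
Brest, France, 2000.

\bibitem{Fos} M.~P.~C. Fossorier, ``Quasi-cyclic low-density parity-check
codes from circulant permutation matrices,'' \emph{IEEE Trans. Inf.
Theory}, vol.~50, pp.~1788--1793, 2004.

\bibitem{GW} B.~Green and J.~Wolf, ``A note on Elkin's improvement of
Behrend's construction,'' in \emph{Additive Number Theory}. New York:
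Springer, 2010, pp.~141--144.

\bibitem{GS} L.~Guth and A.~Suk, ``The joints problem for matroids,''
arXiv:1308.3773, Section~5.

\bibitem{HS} P.~Hametner and J.~Solymosi, ``Large solution-free sets via
combinatorial degenerations,'' arXiv:2609.13972.

\bibitem{MKL} O.~Milenkovic, N.~Kashyap, and D.~Leyba, ``Shortened array
codes of large girth,'' arXiv:cs/0504016.

\bibitem{Mos} L.~Moser, ``On non-averaging sets of integers,''
\emph{Canad. J. Math.}, vol.~5, pp.~245--252, 1953.

\bibitem{Ruz} I.~Z. Ruzsa, ``Solving a linear equation in a set of
integers I,'' \emph{Acta Arith.}, vol.~65, pp.~259--282, 1993.

\bibitem{SS} R.~Salem and D.~C. Spencer, ``On sets of integers which
contain no three terms in arithmetical progression,'' \emph{Proc. Nat.
Acad. Sci. USA}, vol.~28, pp.~561--563, 1942.

\end{thebibliography}

\end{document}
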